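\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aug}{\mathit{Aug}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Skein relations via ambient surgery]{Skein relations for Legendrian surfaces via ambient surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rutherford and Sullivan found skein relations for the augmentation numbers of Legendrian surfaces in $1$-jet spaces. We give a short proof that needs no combinatorial model of the dg-algebra. The key step is an inequality between counts of augmentations, obtained from two handle attachments. A Legendre transformation reverses this inequality, and a partial Legendre transformation turns the index $0/2$ relation into the index $1$ relation.
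\end{abstract}

\maketitle

\section{Introduction}

Counting augmentations of the Legendrian contact homology (LCH) dg-algebra over finite fields produces numerical invariants of Legendrian submanifolds \cite{NS}. For knots in $\R^3$ these numbers are values of the ruling polynomial \cite{NS,HR}, and so they obey a skein relation. Rutherford and Sullivan \cite{RS} discovered the corresponding relations for surfaces. This article gives a simpler proof of their theorem.

Let $S$ be an oriented surface, and let $\Lambda\subset J^1S$ be a closed Legendrian surface that is \emph{graded}, i.e.\ carries a $\Z$-valued Maslov potential. Write $V(\Lambda,\F_q)$ for the set of graded augmentations of its LCH dg-algebra over $\Z[H_1(\Lambda)]$. Put $\eta(k)=(-1)^k$ for $k\ge0$ and $\eta(k)=(-1)^{k+1}$ for $k<0$. The \textbf{augmentation number} is
\[
\aug_\Lambda=\aug_\Lambda(q)=(q-1)^{b_0(\Lambda)-b_1(\Lambda)}\,q^{-\chi^*(\Lambda)/2}\,|V(\Lambda,\F_q)|,
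\qquad \chi^*(\Lambda)=\sum_a\eta(|a|),
\]
where $a$ runs over the Reeb chords. In each relation below the fronts agree outside a ball in $S\times\R$, and we describe what lies in the ball. The terms $\Lambda_3,\Lambda_4$ are considered only when their coefficient is nonzero.

\begin{theorem}[{\cite[Theorem 1.1]{RS}}]\label{thm:main}
For every prime power $q$, the number $\aug_\Lambda$ is an invariant of graded Legendrian isotopy, and the following hold.
\begin{enumerate}
\item[(SR1)] Let the ball contain two rotationally symmetric sheets, the upper and lower of which have potentials $r$ and $s$ near the boundary. Let them cross along a circle in $\Lambda_1$, be disjoint in $\Lambda_2$, meet at a cone point in $\Lambda_3$, and meet along a cusp circle around a hole in $\Lambda_4$. Then
\[
q^{\eta(s-r+1)/2}\aug_{\Lambda_1}-q^{\eta(r-s-1)/2}\aug_{\Lambda_2}=\delta_{r,s+1}(q-1)^2\big[\aug_{\Lambda_3}-\aug_{\Lambda_4}\big].
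\]
\item[(SR2)] Let the ball contain two sheets whose crossing locus has four ends in the base. Let this locus be two horizontal arcs in $\Lambda_1$ and two vertical arcs in $\Lambda_2$. In $\Lambda_3$ (resp.\ $\Lambda_4$) let it be the tree with two $D_4^-$ vertices and a horizontal (resp.\ vertical) middle edge. If the upper and lower sheets at the center of $\Lambda_1$ have potentials $r$ and $s$, then
\[
q^{\eta(r-s)/2}\aug_{\Lambda_1}-q^{\eta(s-r)/2}\aug_{\Lambda_2}=\delta_{r,s}(q-1)^2\big[\aug_{\Lambda_3}-\aug_{\Lambda_4}\big].
\]
\item[(SR3)] If $\Lambda_2$ is obtained from $\Lambda_1$ by an ambient $0$-surgery joining two cusp edges, then $\aug_{\Lambda_2}=\frac{q^{1/2}}{q-1}\aug_{\Lambda_1}$.
\item[(SR4)] If the ball contains the product of a zig-zag with an interval, then $\aug_\Lambda=0$.
\end{enumerate}
In addition, $\aug_{\Lambda_1\sqcup\Lambda_2}=\aug_{\Lambda_1}\aug_{\Lambda_2}$ when the base projections are disjoint, and the unknot has $\aug_U=q^{1/2}-q^{-1/2}$.
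\end{theorem}

\subsection{Earlier work}
The proof in \cite{RS} computes the dg-algebra of every term in a cellular model. It includes a long calculation at a resolved cone point and a sequence of surface Reidemeister moves for (SR2). For $q>2$ it also relies on two results deferred to a paper in preparation. We use none of these. We do keep the plan of \cite[Proposition 5.8]{RS}, which divides (SR1) into four comparisons according to the value of one chord and one holonomy.

Several other ingredients have precedents.
\begin{itemize}
\item Section \ref{sec:surgery} is a version, with signs and local systems, of Dimitroglou Rizell's mod $2$ surgery theorem \cite[Theorem 1.1]{DRsurg}. That such a version could give (SR3) is suggested in \cite{RS}.
\item The two handle attachments in Section \ref{sec:SR1} form the disk surgery cobordism of Scharitzer and Shende \cite[Section 3]{SS}, who study it for Legendrians with chords of positive degree. Our conclusion there is a counting form of wall-crossing, cf.\ \cite{PT}. For knots, cobordisms were used to bound augmentation counts by Pan \cite{Pan}.
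\item Lemma \ref{lem:crossing} is an easy case, with signs, of the comparison of moduli spaces studied by Strako\v{s} \cite{St}.
\item That the terms of (SR2) resolve a double point is due to Casals and Zaslow \cite[Theorem 4.21]{CZ}.
\end{itemize}

\subsection{Methods and organization}
The hard comparison in (SR1) is between the cone and the hole, when the holonomy around the neck is nontrivial. We prove only that the cone has \emph{at least} as many augmentations as the hole, suitably normalized. Our argument works in every Darboux chart, and the Legendre transformation exchanges the cone with the hole. The opposite inequality therefore follows at once. The only disks near a cone point that we need are those on one torus, counted in \cite{DRknot}.

Section \ref{sec:LCH} states the results we quote and proves invariance. Sections \ref{sec:double} and \ref{sec:surgery} treat crossing changes and surgeries. We prove (SR1) in Section \ref{sec:SR1}, (SR2) in Section \ref{sec:SR2}, and the rest in Section \ref{sec:rest}.

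\section{The LCH dg-algebra for surfaces with local systems}\label{sec:LCH}

Write $\F=\F_q$, $\alpha=dz-y\cdot dx$ and $\omega=d\alpha$, and let $\pi$ denote projection to $T^*S$. A chord $a$ has action $\ell(a)>0$. If it is a critical point of index $i$ of the height difference between an upper sheet of potential $r$ and a lower sheet of potential $s$, then $|a|=r-s+i-1$. Graded surfaces and graded $3$-dimensional cobordisms are orientable, and hence admit spin structures.

Let $\xi$ be a rank one $\F$-local system on $\Lambda$, trivialized at the endpoints of the chords. Specializing the LCH dg-algebra at the holonomy of $\xi$ gives a dg-algebra $\alg(\Lambda,\xi)$ over $\F$. Its differential counts rigid disks, each weighted by its sign and by parallel transport along its boundary arcs. Let $n(\Lambda,\xi)$ be its number of augmentations, and put
\[
\nu(\Lambda,\xi)=q^{-\chi^*(\Lambda)/2}\,n(\Lambda,\xi).
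\]

\subsection{Quoted results}
Besides Gromov and SFT compactness, we use the following.

\medskip\noindent\textbf{(A) Foundations} \cite{EES05,EES07}. Let $J$ be a generic almost complex structure on $T^*S$ adapted to $\Lambda$. Disks with one positive puncture are then regular, and it suffices to perturb $J$ near that puncture to achieve this. A disk with positive puncture $a$ and negative punctures $b_i$ has area $\ell(a)-\sum\ell(b_i)$. The stable tame isomorphism type over $\Z[H_1(\Lambda)]$ is independent of $J$ and invariant under Legendrian isotopy. Changing the spin structure by a class in $H^1(\Lambda;\Z/2)$ amounts to twisting $\xi$ by the corresponding signs.

\medskip\noindent\textbf{(B) Monotonicity} \cite{Si}. Fix a spherical shell in $T^*S$ and an embedded Lagrangian $L$ in it. There is $\hbar>0$, uniform under small changes of $J$, such that a connected holomorphic curve that crosses the shell, and whose boundary there lies on $L$, has area at least $\hbar$.

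\medskip\noindent\textbf{(C) Cobordism maps} \cite{EHK}, \cite[Theorem 2.1]{DRlift}, \cite[Theorems 2.1 and 2.5]{Ka}. Let $\Sigma\subset\R\times J^1S$ be a graded, spin, exact Lagrangian cobordism with ends $\Lambda_\pm$, and let $J$ be regular for both ends. Let $\widetilde J$ be the cylindrical lift of $J$, for which $\pi$ is holomorphic. For a generic compactly supported perturbation of $\widetilde J$, the signed count of rigid disks defines a dg-algebra map
\[
\Phi:\alg(\Lambda_+,\xi)\to\alg(\Lambda_-,\xi).
\]
The references take $\xi$ trivial. Any local system $\xi$ on $\Sigma$ may be used, because the weight of a disk is constant along the $1$-dimensional moduli spaces whose ends give $\Phi\partial=\partial\Phi$.

\medskip\noindent\textbf{(D) Flow trees} \cite[Theorem 1.1 and Lemma 3.7]{Ek}. After an isotopy, and for suitable $J$, rigid disks correspond bijectively to rigid flow trees of a generic front, with the same boundary classes. We need only the simplest case. Let $b$ be a degree $1$ saddle of the height difference of two sheets. Suppose that each of its two descending gradient lines runs, with no sheet in between, until it transversely meets a crossing arc of these sheets or a cusp edge on one of them. Then the rigid trees at $b$ are exactly the lines that reach a cusp edge joining the two sheets. Indeed, height differences stay positive along a tree, and any other vertex requires an intermediate sheet, a second chord, or a tangency with a cusp edge.

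\medskip\noindent\textbf{(E) The cone point torus} \cite[Section 4]{DRknot}; see also \cite{DG}. Let $T\subset\R^5$ be the torus whose front is a flying saucer with its two sheets joined at a cone point. It has a representative with two chords, of degrees $1$ and $2$. Up to a unit, the differential of the first is $1\pm t_1\pm t_2$ for a basis $t_1,t_2$ of $H_1(T)$. In particular, this representative has $q-2$ augmentations.

\subsection{Invariance and refined augmentation numbers}

\begin{proposition}\label{prop:inv}
The number $\nu(\Lambda,\xi)$ is independent of $J$ and invariant under Legendrian isotopy. Hence so is $\aug_\Lambda$.
\end{proposition}

\begin{proof}
We repeat the argument of \cite{NS}. Tame isomorphisms preserve $n$ and $\chi^*$. A stabilization in degrees $0$ and $-1$ multiplies $n$ by $q$ and adds $2$ to $\chi^*$. Any other stabilization changes neither. Now apply (A).
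\end{proof}

For a finite complex $X$, write $\int_X F=(q-1)^{-b_0(X)}\sum_\xi F(\xi)$, summing over isomorphism classes of rank one local systems. A closed orientable surface has $\chi=2b_0-b_1$, so
\begin{equation}\label{eq:int}
\aug_\Lambda=(q-1)^{\chi(\Lambda)}\int_\Lambda\nu(\Lambda,\xi).
\end{equation}
Attaching a $2$-cell restricts the integral to the local systems with trivial holonomy along the attaching circle. If $X'$ is obtained by attaching a $1$-cell, then
\begin{equation}\label{eq:glue}
\int_{X'}F=\int_X\sum_\phi F(\xi_\phi).
\end{equation}
Here $\phi$ runs over the $q-1$ isomorphisms between the fibers at the ends of the cell, and $\xi_\phi$ is the resulting extension. This holds whether or not the cell joins two different components.

For an embedded oriented loop $\kappa\subset\Lambda$, define the \textbf{twisted holonomy} $\lambda_\kappa=\pm\hol_\kappa(\xi)$, with the plus sign when the spin structure on $\kappa$ is the bounding one. The twisted holonomies around the boundary of a subsurface have product $1$, since an even number of the boundary circles are non-bounding.

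We write $\aug_\Lambda[\,\cdots]$ for the part of \eqref{eq:int} coming from augmentations that satisfy the condition in brackets. If the condition involves only twisted holonomies, then (A) and Proposition \ref{prop:inv} show that this is an isotopy invariant, independent of the spin structure.

\section{Resolutions of a double point}\label{sec:double}

A \textbf{chart} is a symplectic embedding in $T^*S$ of a ball $W\subset\R^4$ centered at the origin, together with a lift $W\times\R\to J^1S$ preserving $\alpha$. The image of the lift is said to lie \emph{over} $W$. Since $W$ is contractible, fronts, potentials and degrees over $W$ may be computed in the coordinates of the chart.

Our local fronts have the form $z=\pm f(x)$. If $f>0$ away from cusp edges and cone points, such a front has no self-tangencies. Deforming the domain of $f$ and interpolating $f$ linearly then give Legendrian isotopies, which we use without further comment.

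\subsection{The four resolutions}
Put $\rho=|x|$ and let $P\subset\R^5$ have front $z=\pm\rho^2/2$. Let $\Lambda_0$ be a graded Legendrian immersion that equals $P$ over a chart $W$ and is embedded and chord generic elsewhere. Its chords outside the chart are called \textbf{old}.

A \textbf{resolution} is an embedded Legendrian $M\subset\R^5$ that equals $P$ outside a compact set. The dilations $(x,y,z)\mapsto(\gamma x,\gamma y,\gamma^2z)$ preserve $P$, so we can shrink $M$ and insert it over $W$. This gives a surface $\Lambda(M)$, whose isotopy class depends only on the compactly supported isotopy class of $M$.

For small $h>0$, let $D_\pm$ be the resolution with $f=\rho^2/2\pm h$ near the origin, cut off further out. It has one chord $c$. If this chord has degree $d$ in $D_+$, then it has degree $-d$ in $D_-$.

For small $k\neq0$, consider the Lagrangian cylinder
\begin{equation}\label{eq:hyp}
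L_k=\{(x,y)=(\rho e,\,pe)\;:\;e\in S^1,\ \rho^2-p^2=k\}.
\end{equation}
Its Legendrian lift has $f=\int_{\sqrt k}^\rho\sqrt{w^2-k}\,dw$ if $k>0$, and $f=\int_0^\rho\sqrt{w^2-k}\,dw$ if $k<0$. On $1\le\rho\le2$ these functions tend smoothly to $\rho^2/2$ as $k\to0$, and we cut them off there. This gives the \textbf{hole} $H$ for $k>0$ and the \textbf{cone} $C$ for $k<0$. We use these two only when $d=0$, in which case they are graded. On both, $\kappa$ denotes a counterclockwise orbit of the rotation action.

\begin{lemma}\label{lem:Leg}
The Legendre transformation $\Leg(x,y,z)=(y,-x,z-x\cdot y)$ preserves $\alpha$, $P$ and the oriented orbits. Up to compactly supported isotopy, it exchanges $D_+$ with $D_-$ and $H$ with $C$.
\end{lemma}

\begin{proof}
The first statement is a direct check. The map $\Leg$ takes the sheets $z=\pm(\rho^2/2+h)$ to $z=\mp(\rho^2/2-h)$, and it takes $L_k$ to $L_{-k}$. In the cut-off region all sheets are small graphs over $P$, so any two cut-offs are joined by linear interpolation.
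\end{proof}

Composing a chart with $\Leg$ gives another chart for the same $\Lambda_0$. Thus \emph{a statement valid in every chart remains valid after the exchanges $D_+\leftrightarrow D_-$, $H\leftrightarrow C$ and $d\leftrightarrow-d$.}

\begin{example}\label{ex:test}
Let $E_0\subset\R^5$ have front $z=\pm f$, with potentials $1$ and $0$. Here $f$ equals $\rho^2/2$ on a disk containing the base projection of $W$, rises to a circle of maxima, and falls to a cusp circle. Perturb the circle of maxima into a saddle $b$ of degree $1$ and a maximum of degree $2$. One descending line from $b$ runs out to the cusp circle, and the other runs inward. By (D):
\begin{enumerate}
\item[(i)] In $E(D_-)$ the inward line meets a crossing arc. So $\partial b$ is a unit, and there are no augmentations.
\item[(ii)] In the torus $E(H)$ the inward line ends at a cusp edge. So $\partial b$ is a sum of two units whose ratio is, up to sign, the holonomy along a loop meeting $\kappa$ once. There is exactly one augmentation for each value of $\lambda_\kappa$.
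\end{enumerate}
Note also that $E(C)=T$.
\end{example}

\subsection{Crossing change}
Fix a bump function $0\le\beta(x)\le1$, equal to $1$ near the origin and of small support. We now represent $D_+$ by $f=\rho^2/2+h\beta$, with $h$ running through a sequence that tends to $0$.

Fix a spin structure on $\Lambda_0$, and fix $J$ standard on $W$. By (A), we may take $J$ regular for the disks with an old positive puncture on countably many given surfaces. We include the disks on $\pi(\Lambda_0)$ whose punctures are all old. The rigid ones among these give an equation for each old chord of degree $1$, in the values of the old chords of degree $0$. Let $n_0(\xi)$ be the number of solutions.

\begin{lemma}\label{lem:crossing}
For small $h$, exactly $n_0(\xi)$ augmentations of $\alg(\Lambda(D_+),\xi)$ vanish on $c$. The same holds for the representative $\Lambda(\Leg D_+)$ of $\Lambda(D_-)$.
\end{lemma}

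\begin{proof}
A disk with positive puncture $c$ has no other puncture, since $c$ is the shortest chord. Its boundary runs from one sheet to the other, so it leaves $W$. Its area is $2h$, so for small $h$ this contradicts (B). Hence $\partial c=0$.

It remains to compare the rigid disks whose punctures are all old. As $h\to0$ the Lagrangian projections converge smoothly to the immersion $\pi(\Lambda_0)$. A sequence of such disks therefore has a nodal limit on it \cite{IS}.

Each node cuts off a part of the limit that does not contain the positive puncture. By stability, this part has positive area or contains a negative puncture. By Stokes' theorem, $z$ then has a positive jump at the node. Since $z$ does not jump at the double point of $\Lambda_0$, the node lies at an old chord. The limit is thus an ordinary broken disk with only old punctures, and regularity and the index show that it is unbroken.

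The implicit function theorem now identifies, for small $h$, the rigid disks in question with those on $\pi(\Lambda_0)$. Signs and weights are preserved by continuity. The second statement is the first one in the chart composed with $\Leg$, which changes neither $J$ nor $n_0$.
\end{proof}

\section{Surgery cobordisms}\label{sec:surgery}

\subsection{The models}
We treat two surgeries together. Put $g_\sigma=g_0+\sigma\beta$ for $|\sigma|\le h$, and consider the fronts $z=\pm G(g_\sigma)$ over $\{g_\sigma\ge0\}$, where:
\begin{itemize}
\item for the \textbf{$0$-surgery}, $g_0=(x_1^2-x_2^2)/2$ and $G(w)=w^{3/2}$;
\item for the \textbf{$1$-surgery}, $g_0=\rho^2/2$, while $G(w)$ is a multiple of $w^{3/2}$ near $0$ and equals $w$ for $w\ge h/2$, with $G'$ positive for $w>0$ and bounded independently of $h$.
\end{itemize}
Take the support of $\beta$, and then $h$, so small that all changes occur over $\frac12W$ and the origin is the only critical point of $g_\sigma$.

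Let $\Lambda_\pm$ be graded surfaces that are given over $W$ by $\sigma=\pm h$, with upper potential one more than lower potential, and that agree elsewhere. They share the old chords, and $\Lambda_+$ has one more chord $c$, of action $2G(h)$.
\begin{itemize}
\item For the $0$-surgery, $|c|=1$. We let $\kappa\subset\Lambda_+$ be the belt circle of the tube.
\item For the $1$-surgery, $|c|=0$, $\Lambda_+=\Lambda(D_+)$ and $\Lambda_-\cong\Lambda(H)$.
\end{itemize}
We keep $J$ standard on $W$, except that for the $0$-surgery we perturb it slightly near $c$ to make it regular.

Let $\tau>0$. Choose a nondecreasing function $\sigma(x_3)$ equal to $-h$ for $x_3\le1$ and to $h$ for $x_3\ge1+\tau$, with $\sigma'>0$ where $\sigma=0$. Identify the symplectization $\R_t\times\R^5$ with $T^*(\R^2\times\R_{>0})$ by taking $x_3=e^t$ and momenta $(x_3y,z)$. Under this identification, $e^t\alpha$ is $d(x_3z)$ minus the canonical $1$-form. The front $Z=\pm x_3G(g_{\sigma(x_3)})$ has only cusp singularities, and it defines the Lagrangian
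\[
y=\pm G'\,\nabla_xg,\qquad z=\pm(G+x_3G'\sigma'\beta).
\]
This is embedded because $z\ne0$ where $g>0$. On it, $e^t\alpha$ has the primitive $x_3z-Z=\pm x_3^2G'\sigma'\beta$, which vanishes wherever $\sigma'\beta=0$. Extending by a cylinder, we get a graded exact cobordism $\Sigma$ from $\Lambda_-$ to $\Lambda_+$. Its part over $W$ is contractible.

For the $0$-surgery, $\Sigma$ is obtained up to homotopy from $\Lambda_-$ by attaching a $1$-cell, and from $\Lambda_+$ by attaching a $2$-cell along $\kappa$. For the $1$-surgery, it is obtained from $\Lambda_-$ by attaching a $2$-cell along $\kappa$, and from $\Lambda_+$ by attaching a $1$-cell between the endpoints of $c$. We give $\Lambda_\pm$ spin structures restricted from $\Sigma$, so that $\lambda_\kappa=\hol_\kappa$. In the $1$-surgery case any given spin structure on $\Lambda_+$ arises in this way.

\subsection{The cobordism map}
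We choose $h$ small, then $\tau$ small, and finally a small perturbation of $\widetilde J$.

\begin{lemma}\label{lem:map}
For every local system $\xi$ on $\Sigma$, the element $\Phi(c)$ is a scalar, and $\Phi$ induces an isomorphism
\[
\alg(\Lambda_+,\xi)/(c-\Phi(c))\cong\alg(\Lambda_-,\xi).
\]
Moreover, all disks that contribute to $\Phi(c)$ or $\partial c$ lie over $W$.
\end{lemma}

\begin{proof}
Let $\psi(t)$ be $e^t$ truncated to the range $[1,1+\tau]$. On $\Sigma$, the form $\psi\alpha$ has a primitive vanishing at both ends. For a $\widetilde J$-holomorphic disk $u$ we have $u^*d(\psi\alpha)\ge(\pi u)^*\omega$. Apply Stokes' theorem to each level of a $\widetilde J$-holomorphic building with positive puncture $a$ and negative punctures $b_i$. This gives
\begin{equation}\label{eq:energy}
\operatorname{Area}(\pi u)+\sum\ell(b_i)\le(1+\tau)\,\ell(a).
\end{equation}

If $a=c$ and $h$ is small, there are no negative punctures. By (B), applied to the shell $W\setminus\frac12W$, the building lies over $W$. The same argument applies to $\partial c$.

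Now suppose that $a$ is old and that $\ell(b_i)\ge\ell(a)$ for some $i$. Then $\operatorname{Area}(\pi u)\le\tau\ell(a)$. For small $\tau$, (B) confines the projection of the top component to a fixed ball around $\pi(a)$, in which the Lagrangian is two transverse disks. All punctures of this component are then at $a$, and one of them is negative. Its projection has zero area, so it is the trivial strip over $a$. Repeating this on each level shows that the whole building is the trivial strip, which is regular.

By compactness, these conclusions persist under a small perturbation of $\widetilde J$. Thus $\Phi(c)\in\F$, and for each old chord
\[
\Phi(a)=\pm a+(\text{a polynomial in chords of smaller action}).
\]
So $\Phi$ maps the free algebra on the old chords isomorphically onto $\alg(\Lambda_-,\xi)$, and its kernel is generated by $c-\Phi(c)$.
\end{proof}

\begin{lemma}\label{lem:c}
\begin{enumerate}
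\item For the $0$-surgery, $\partial c=0$ in $\alg(\Lambda_+,\xi)$ if and only if $\lambda_\kappa=1$.
\item For the $1$-surgery, $\Phi(c)=m\phi$. Here $\phi$ is parallel transport through the $1$-cell, and $m$ is an integer that is nonzero in $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The disks in question lie over $W$, where $\Sigma$ is contractible. In (1) the part of $\Lambda_+$ over $W$ is an annulus with core $\kappa$, so $\partial c$ is a unit times $Q(\lambda_\kappa)$ for a Laurent polynomial $Q$. In (2) we get $\Phi(c)=m\phi$ with $m\in\Z$.

Use the same generic almost complex structures over $W$ for any two surfaces that contain the model, with $h$ and $\tau$ small enough for both. The disks are then the same, and the spin structure on $\Sigma$ is unique over $W$. So $Q$ and $m$ agree for the two surfaces up to units, and we may test them on examples.

(1) If $\lambda_\kappa=1$, then $\xi$ extends over $\Sigma$. Since $\partial c$ and $\Phi(c)$ are scalars, $\partial c=\Phi(\partial c)=\partial\Phi(c)=0$. Thus $Q(1)=0$. Now extend the model to a torus $z=\pm g^{3/2}$ over an annulus, where $g$ has just one more critical point, a maximum. The saddle $c$ has two descending lines, both ending on cusp edges. As in Example \ref{ex:test}(ii), the torus has $q-1$ augmentations. Hence $Q$ has only one zero in $\F^*$.

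(2) Suppose $m=0$ in $\F$, and take $\Lambda_\pm$ to be $E(D_+)$ and $E(H)$. By Example \ref{ex:test}(ii), $E(H)$ has an augmentation with $\lambda_\kappa=1$. Composing with $\Phi$ gives an augmentation of $E(D_+)$ that vanishes on $c$. By Lemma \ref{lem:crossing}, $E(D_-)$ then has an augmentation. This contradicts Example \ref{ex:test}(i).
\end{proof}

\subsection{Counting augmentations}

\begin{proposition}\label{prop:count}
For the $0$-surgery and the $1$-surgery, respectively,
\begin{align}
\aug_{\Lambda_+}&=q^{1/2}(q-1)^{-1}\aug_{\Lambda_-},\label{eq:s0}\\
\aug_{\Lambda_+}[\epsilon(c)\ne0]&=q^{-1/2}(q-1)^2\aug_{\Lambda_-}[\lambda_\kappa=1].\label{eq:s1}
\end{align}
Both identities persist if twisted holonomies along loops outside the chart are prescribed on both sides.
\end{proposition}

\begin{proof}
Consider the $0$-surgery. By Lemma \ref{lem:c}(1), only local systems that extend over $\Sigma$ contribute to $\aug_{\Lambda_+}$. Since $|c|=1$, both $\Phi(c)$ and every $\epsilon(c)$ vanish. For these local systems Lemma \ref{lem:map} therefore gives $\nu(\Lambda_+,\xi)=q^{1/2}\nu(\Lambda_-,\xi)$. By \eqref{eq:glue},
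\[
\int_{\Lambda_+}\nu=q^{1/2}\int_\Sigma\nu(\Lambda_-,\xi)=q^{1/2}(q-1)\int_{\Lambda_-}\nu.
\]
Since $\chi(\Lambda_+)=\chi(\Lambda_-)-2$, this is \eqref{eq:s0}.

Consider the $1$-surgery, and fix $\xi$ on $\Lambda_+$. By Lemmas \ref{lem:map} and \ref{lem:c}(2), $n(\Lambda_-,\xi_\phi)$ counts the augmentations of $\alg(\Lambda_+,\xi)$ with $\epsilon(c)=m\phi$. As $\phi$ varies, $m\phi$ takes each nonzero value once. By \eqref{eq:glue},
\[
\int_{\Lambda_-}\nu\,[\lambda_\kappa=1]=\int_\Sigma\nu(\Lambda_-,\xi)=q^{1/2}\int_{\Lambda_+}\nu\,[\epsilon(c)\neq0].
\]
Since $\chi(\Lambda_-)=\chi(\Lambda_+)-2$, this is \eqref{eq:s1}.

A loop outside the chart has the same twisted holonomy at both ends of $\Sigma$, which gives the last statement.
\end{proof}

\section{Proof of the index $0/2$ skein relation}\label{sec:SR1}

\subsection{Comparing the cone with the hole}

\begin{proposition}\label{prop:mutation}
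Suppose $d=0$. For every $\lambda\in\F^*\setminus\{1\}$,
\[
\aug_{\Lambda(C)}[\lambda_\kappa=\lambda]=\aug_{\Lambda(H)}[\lambda_\kappa=\lambda].
\]
\end{proposition}

\begin{proof}
Abbreviate the condition $\lambda_\kappa=\lambda$ to $[\lambda]$, and put $N(\lambda)=(q-1)\aug_T[\lambda]$. By (E), the numbers $N(\lambda)$ for $\lambda\in\F^*$ are nonnegative integers with sum $q-2$.

\medskip\noindent\textbf{Step 1.} \emph{For all $\lambda\in\F^*$ we have $\aug_{\Lambda(C)}[\lambda]\ge N(\lambda)\aug_{\Lambda(H)}[\lambda]$.}

Form $X_0$ by placing a small copy of $T$ at the center of the hole of $\Lambda(H)$, with the same potentials as $H$. Let $\kappa\subset H$ and $\kappa'\subset T$ be orbits on the upper sheets, and let $[\lambda,\lambda]$ be the condition $\lambda_\kappa=\lambda_{\kappa'}=\lambda$. No chord joins $T$ to $\Lambda(H)$, so no disk has boundary on both. By (B), the disks on $T$ stay in $W$. Hence
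\[
\aug_{X_0}[\lambda,\lambda]=\frac{N(\lambda)}{q-1}\,\aug_{\Lambda(H)}[\lambda].
\]

In the base, an annular gap separates the cusp circles of $T$ and $H$. Bridge it by a $0$-surgery to get $X_1$. What remains of the gap is a disk, that is, a hole. Fill this hole by a $1$-surgery to get $X_2$. After isotopies, each surgery has the form of Section \ref{sec:surgery} in a smaller chart away from $\kappa$ and $\kappa'$.

The front of $X_2$ is $z=\pm f$ with $f>0$ except at the cone point. So $X_2\cong\Lambda(C)$, and $\kappa,\kappa'$ are isotopic in it. In $X_1$, the loops $\kappa$, $\kappa'$ and the loop around the hole bound a pair of pants. The condition $[\lambda,\lambda]$ therefore forces the twisted holonomy around the hole to be $1$. Discarding the augmentations of $X_2$ that vanish on the new chord, and applying \eqref{eq:s1} and \eqref{eq:s0}, we get
\begin{align*}
\aug_{\Lambda(C)}[\lambda]=\aug_{X_2}[\lambda,\lambda]&\ge q^{-1/2}(q-1)^2\aug_{X_1}[\lambda,\lambda]\\
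&=(q-1)\aug_{X_0}[\lambda,\lambda]=N(\lambda)\aug_{\Lambda(H)}[\lambda].
\end{align*}

\medskip\noindent\textbf{Step 2.} Step 1 holds in every chart. By Lemma \ref{lem:Leg}, we therefore also have
\[
\aug_{\Lambda(H)}[\lambda]\ge N(\lambda)\aug_{\Lambda(C)}[\lambda].
\]

\medskip\noindent\textbf{Step 3.} It remains to show that $N(\lambda)=1$ for $\lambda\ne1$. Apply both inequalities to $E_0$. Since $\aug_{E(H)}[\lambda]>0$, they give $N(\lambda)^2\le1$. Next, apply \eqref{eq:s1} to $E_0$ in the chart composed with $\Leg$. Since $E(D_-)$ has no augmentations and $E(C)=T$, this gives $N(1)=0$. The remaining $q-2$ numbers $N(\lambda)$ are at most $1$ and have sum $q-2$, so they all equal $1$.
\end{proof}

\subsection{Relating the four resolutions}

\begin{proposition}\label{prop:skein}
In every chart,
\[
q^{\eta(d)/2}\aug_{\Lambda(D_+)}-q^{\eta(-d)/2}\aug_{\Lambda(D_-)}=\delta_{d,0}(q-1)^2\big[\aug_{\Lambda(H)}-\aug_{\Lambda(C)}\big].
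\]
\end{proposition}

\begin{proof}
Let $A_0$ be the expression \eqref{eq:int} for $\Lambda_0$, formed with $n_0(\xi)$ in place of $n(\Lambda,\xi)$ and with only the old chords in $\chi^*$. Separate the augmentations of $\Lambda(D_+)$ according to whether $\epsilon(c)=0$, which is automatic if $d\ne0$. Lemma \ref{lem:crossing} and \eqref{eq:s1} give
\[
q^{\eta(d)/2}\aug_{\Lambda(D_+)}=A_0+\delta_{d,0}(q-1)^2\aug_{\Lambda(H)}[\lambda_\kappa=1].
\]
The chart composed with $\Leg$ gives, with the same $A_0$,
\[
q^{\eta(-d)/2}\aug_{\Lambda(D_-)}=A_0+\delta_{d,0}(q-1)^2\aug_{\Lambda(C)}[\lambda_\kappa=1].
\]
Subtract these equations. By Proposition \ref{prop:mutation}, the condition $\lambda_\kappa=1$ can be dropped from the difference.
\end{proof}

\begin{proof}[Proof of (SR1)]
After an isotopy, the fronts in the ball are those of $D_-$, $D_+$, $C$ and $H$. Perturb the rest of the surface so that its Lagrangian projection misses the point $x=y=0$, and take a small chart $W$ around this point. Dilation moves the four resolutions into the chart. Since $d=r-s-1$, the relation is Proposition \ref{prop:skein} multiplied by $-1$.
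\end{proof}

\section{The index $1$ skein relation via a Legendre transformation}\label{sec:SR2}

Consider the partial Legendre transformation
\[
\mathcal K(x_1,x_2,y_1,y_2,z)=(x_1,\,y_2,\,y_1,\,-x_2,\,z-x_2y_2),
\]
which preserves $\alpha$ and commutes with the dilations.

\begin{lemma}\label{lem:K}
The fronts of $\mathcal KD_+$, $\mathcal KD_-$, $\mathcal KH$ and $\mathcal KC$ are those of $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ and $\Lambda_4$ in (SR2).
\end{lemma}

\begin{proof}
Write $(X_1,X_2,Z)$ for the front coordinates of the image. The front of $\mathcal KP$ is $Z=\pm(X_1^2-X_2^2)/2$, with crossing locus the two diagonals. In the cut-off region all four fronts are small perturbations of it, so we may ignore the cut-off.

The sheets $z=\pm(\rho^2/2+h)$ become $Z=\pm\big((X_1^2-X_2^2)/2+h\big)$. They cross along the two horizontal arcs $X_2^2-X_1^2=2h$. Replacing $h$ by $-h$ gives two vertical arcs.

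For $k>0$, parametrize \eqref{eq:hyp} by $\rho=\sqrt k\cosh w$, $p=\sqrt k\sinh w$ and $e=(\cos\theta,\sin\theta)$. Then $z=\frac k4(\sinh2w-2w)$. With $\zeta=w+i\theta$, the image front is
\[
X_1+iX_2=\sqrt k\cosh\zeta,\qquad
Z=\tfrac k4\operatorname{Re}(\sinh2\zeta-2\zeta)=\tfrac k4(\sinh2w\cos2\theta-2w).
\]
This is a double cover of the base, branched at $\pm\sqrt k$. At each branch point $Z$ is the real part of the $3/2$ power of a holomorphic coordinate, so the singularity is $D_4^-$.

The two points $\pm\zeta$ over a base point have opposite heights, so the crossing locus is $\{Z=0\}$. It consists of the horizontal segment $w=0$ and the curves $\cos2\theta=2w/\sinh2w$ with $w>0$. The right side decreases from $1$ to $0$. Hence these curves are four arcs, two from each end of the segment, asymptotic to the diagonals.

For $k<0$, take $\rho=\sqrt{|k|}\sinh w$ and $p=\sqrt{|k|}\cosh w$, and replace $\theta$ by $\theta+\pi/2$. This gives the same front rotated through a right angle.
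\end{proof}

\begin{proof}[Proof of (SR2)]
As in \cite{RS,CZ}, the crossing graphs specify the four local Legendrians up to isotopy, so we may use the representatives of Lemma \ref{lem:K}. Choose a small chart as in the proof of (SR1), and compose it with $\mathcal K$. The four surfaces become $\Lambda(D_+)$, $\Lambda(D_-)$, $\Lambda(H)$ and $\Lambda(C)$. The chord of $\Lambda_1$ is a saddle, so $d=r-s$. Now apply Proposition \ref{prop:skein}.
\end{proof}

\section{Proof of the remaining skein relations}\label{sec:rest}

\subsection{The $0$-surgery relation (SR3)}
Move the two cusp edges close together, and perturb the rest of the surface off a small chart between them. The pair $(\Lambda_1,\Lambda_2)$ is then isotopic to the pair $(\Lambda_-,\Lambda_+)$ of Section \ref{sec:surgery}, and (SR3) is \eqref{eq:s0}. \qed

\subsection{The zig-zag relation (SR4)}
Let the sheets be $f_1>f_2>f_3$. We may assume that the first two meet along $x_1=1$ and the last two along $x_1=-1$. Deform $f_1$ inside the ball, keeping it on top, so that $f_1-f_2$ has a saddle $b$ whose descending lines run straight to the two cusp edges and meet them transversely. Then $|b|=1$. Only one of these edges joins the first two sheets. By (D), $\partial b$ is a unit, and there are no augmentations. \qed

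\subsection{Disjoint unions and the unknot}
If $\Lambda_1$ and $\Lambda_2$ have disjoint base projections, then no chord joins them, and no disk has boundary on both. So $|V|$ is multiplicative, while $\chi^*$, $b_0$ and $b_1$ are additive. This is the product formula.

The unknot has a single chord, of degree $2$, and hence one augmentation. Thus $\aug_U=(q-1)q^{-1/2}$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
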